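\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,fullpage}
\usepackage[colorlinks]{hyperref}
\def\gG{\mathfrak{G}}
\def\gM{\mathfrak{M}}
\def\gN{\mathfrak{N}}
\def\gn{\mathfrak{n}}
\def\ga{\mathfrak{a}}
\def\gc{\mathfrak{c}}
\def\cF{\mathcal{F}}
\def\cH{\mathcal{H}}
\def\cL{\mathcal{L}}
\def\cS{\mathcal{S}}
\def\id{\mathrm{id}}

\begin{document}

\title[A direct construction of outer actions]{A direct construction of outer actions of measured quantum groupoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Michel Enock, every measured quantum groupoid has an outer action, and therefore comes from a depth 2 inclusion of von Neumann algebras. We give a short proof. The action is defined in one step, on a Fock space indexed by words, and the relative commutant is found by looking at the vectors fixed by a group which permutes these words. No amalgamated free product and no inequality of Barnett's type is needed.
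\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
Measured quantum groupoids were introduced by F. Lesieur \cite{L}. By the work of M. Enock and J.-M. Vallin (\cite{EV}, \cite{E1}), a depth 2 inclusion of von Neumann algebras, equipped with suitable weights, produces one. In (\cite{E3}, 5.5), Enock showed that all of them arise in this way, because all of them have an outer action. We give here a simpler proof of both assertions (\ref{main}).

\subsection{}
The only earlier proof we know is that of \cite{E3}. It is modelled on S. Vaes' proof for locally compact quantum groups \cite{V}, and has three stages. A faithful action with an invariant conditional expectation is built on a Fock space. Following an idea of Y. Ueda \cite{U1}, this action is extended to an amalgamated free product with a second algebra, itself a free product. The relative commutant of the invariant elements is then computed with Ueda's amalgamated version (\cite{U2}, Appendix I) of L. Barnett's inequality \cite{Ba}.

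\subsection{}
We dispense with the last two stages by changing the index set of the Fock space. Instead of integers, we use words in one letter and in the elements of a group $G$ with infinite conjugacy classes. The left translations by $G$ are invariant under the action, and the right translations commute with the algebra. So an element of the relative commutant commutes with conjugation by $G$. As the empty word is the only word with a finite orbit, this element preserves the vacuum space, and outerness follows in a few lines (\ref{outer}).

Besides relative tensor products, the construction uses only the fundamental unitary $W$. It needs no theory of corepresentations or of invariant weights for actions, and no faithful state on the basis.

\subsection{}
Several ingredients are borrowed. Left and right field operators on a full Fock space are due to D. Voiculescu \cite{VDN} and D. Shlyakhtenko \cite{Sh1}. Our algebra is generated by an operator-valued semicircular system in the sense of \cite{Sh2}; see \cite{GY} and \cite{KW} for related constructions with bimodules. The idea of acting on field operators by the tensor powers of $W$ is Vaes' (\cite{V}, 3.1), and these tensor powers were carried over to groupoids in (\cite{E3}, 5.3). The group $G$ plays the part of the invariant free factor in \cite{U1}. The argument with orbits is the one by which Murray and von Neumann recognized group factors \cite{MvN}; its use for relative commutants is in the spirit of \cite{P}. No result of these articles is assumed. The passage from an outer action to an inclusion rests, here as in \cite{E3}, on the theory of crossed products of \cite{E2}, and we claim no novelty for it.

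\subsection{}
Chapter \ref{pre} lists the results we quote. Chapter \ref{red} goes from an outer action to a depth 2 inclusion. Chapters \ref{fock} and \ref{act}, which depend only on \ref{bimod}--\ref{actions}, contain the construction of the algebra and of the outer action.

\section{Preliminaries}
\label{pre}
Modules are Hilbert spaces, and homomorphisms are normal, unital and involutive. Weights and operator-valued weights are normal, semi-finite and faithful.

\subsection{Relative tensor products, fiber products, slices (\cite{S}; \cite{E2}, chapter 2)}
\label{bimod}
Let $\nu$ be a weight on a von Neumann algebra $N$. The sign $\otimes$ stands for the relative tensor product over $(N,\nu)$. It is associative, it has $L^2(N)=H_\nu$ as a unit, and it is functorial for bounded module maps.

A vector $\xi$ of a right module $\cH_1$ is right bounded if $J_\nu\Lambda_\nu(n)\mapsto\xi\cdot n^*$ ($n\in\gN_\nu$) extends to a bounded map $L_\xi:L^2(N)\to\cH_1$. These vectors form a dense subspace $D(\cH_1)$. The map $L_\xi$ is a right module map, and $L_{C\xi}=CL_\xi$ for any right module map $C$. In the same way, a left bounded vector $\eta$ of a left module $\cH_2$ gives a left module map $R_\eta:\Lambda_\nu(n)\mapsto n\cdot\eta$. We put
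\[\lambda_\xi=L_\xi\otimes 1:\zeta\mapsto\xi\otimes\zeta,\qquad \rho_\eta=1\otimes R_\eta:\zeta\mapsto\zeta\otimes\eta.\]

Let $P_1$, $P_2$ be von Neumann algebras on $\cH_1$, $\cH_2$ which contain the images of $N$. Their fiber product $P_1*P_2$ is the commutant of $(P_1'\otimes1)\cup(1\otimes P_2')$. If $\Theta_1$, $\Theta_2$ are homomorphisms defined on $P_1$, $P_2$ and compatible with $N$, the homomorphism $\Theta_1*\Theta_2$ is characterized by
\begin{equation}\label{funct}
(\Theta_1*\Theta_2)(Z)\,(I_1\otimes I_2)=(I_1\otimes I_2)\,Z
\end{equation}
for all bounded operators $I_k$ such that $I_kp=\Theta_k(p)I_k$ for all $p\in P_k$.

The slices of an operator $Z$ on $\cH_1\otimes\cH_2$ are the operators
\[Z_\xi=(\omega_\xi*\id)(Z)=\lambda_\xi^*Z\lambda_\xi\qquad(\xi\in D(\cH_1)).\]
By polarization, they determine $Z$. As $\lambda_\xi c=(1\otimes c)\lambda_\xi$ for $c\in P_2'$, the operator $Z$ commutes with $1\otimes P_2'$ if and only if all its slices are in $P_2$. For $Z\in P_1*P_2$, formula \eqref{funct} gives
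\begin{equation}\label{slice1}
[(\id*\Theta_2)(Z)]_\xi=\Theta_2(Z_\xi).
\end{equation}

\subsection{Measured quantum groupoids (\cite{L}, \cite{E2})}
\label{mqg}
Let $\gG=(N,M,\alpha,\beta,\Gamma,T,T',\nu)$ be a measured quantum groupoid (\cite{E2}, 3.8). In particular, $\alpha$ and $\beta$ are an injective homomorphism and anti-homomorphism of $N$ into $M$, with commuting ranges; $T$ is a left-invariant operator-valued weight from $M$ to $\alpha(N)$; and $\Gamma:M\to M\,{}_\beta{*}_\alpha\,M$ satisfies
\[\Gamma(\alpha(n))=\alpha(n)\otimes1,\qquad\Gamma(\beta(n))=1\otimes\beta(n),\qquad(\Gamma*\id)\Gamma=(\id*\Gamma)\Gamma.\]
As usual, the right-invariant operator-valued weight $T'$ is taken to be the image of $T$ under the co-inverse; this has no effect on the notion of an action.

Let $H$, $\Lambda$, $J$, $\Delta$ be the objects of Tomita--Takesaki theory for $\Phi=\nu\circ\alpha^{-1}\circ T$. Put $\hat\beta(n)=J\alpha(n^*)J$ and $\hat\alpha(n)=J\beta(n^*)J$. We shall use two structures of $N$--$N$ bimodule on $H$:
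\[K={}_\alpha H_{\hat\beta},\qquad X={}_\alpha H_\beta.\]
The construction relies on three facts.

\smallskip
(i) (\cite{EN}, 10.6; \cite{E2}, 2.2) The left ideal $\gn=\gN_T\cap\gN_\Phi$ is weakly dense in $M$, and $\Lambda(\gn)$ is dense in $H$. For $x\in\gn$, the vector $\Lambda(x)$ is right bounded in $K$, the vector $J\Lambda(x)$ is left bounded, and
\[L_{\Lambda(x)}\Lambda_\nu(n)=\Lambda(x\alpha(n))\qquad(n\in\gN_\nu).\]
We write $\cS=\{x\in\gn;\ x=x^*\}$. As $\gn^*\gn\subset\cS+i\cS$, the set $\Lambda(\cS)$ is total in $H$.

\smallskip
(ii) (\cite{L}, chapter 3; \cite{E2}, 3.6) Let $W$ be the pseudo-multiplicative unitary of $\gG$, and $\sigma$ the flip. Then $V=W^*\sigma$ is a unitary bimodule map from $K\otimes X$ onto $X\otimes K$. For $x\in\gn$ and $\xi\in D(X)$, the slice $\Gamma(x)_\xi$ belongs to $\gn$, and the formula which defines $W$ gives
\begin{equation}\label{defW}
\lambda_\xi^*V(\Lambda(x)\otimes\xi)=\Lambda(\Gamma(x)_\xi).
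\end{equation}
Note that $\Gamma(x)_\xi\in\cS$ if $x\in\cS$.

\smallskip
(iii) (\cite{E2}, 3.6 and 3.8) The algebra $M$ is the weakly closed linear span of the operators $(\id*\omega_{\xi,\eta})(W)=\lambda_\eta^*V^*\rho_\xi$, where $\xi\in K$ is left bounded and $\eta\in K$ is right bounded. Hence, for $m\in\alpha(N)'\cap\beta(N)'$,
\begin{equation}\label{leg}
m\in M'\iff(m\otimes1_K)V=V(1_K\otimes m).
\end{equation}

\subsection{Actions (\cite{E2}, 6.1; \cite{E3}, 3.2)}
\label{actions}
An action of $\gG$ on a von Neumann algebra $A$ consists of an injective anti-homomorphism $b:N\to A$ and an injective homomorphism $\ga:A\to A\,{}_b{*}_\alpha\,M$, such that $\ga(b(n))=1\otimes\beta(n)$ and $(\ga*\id)\ga=(\id*\Gamma)\ga$. It is outer if
\begin{equation}\label{defout}
(A\,{}_b{*}_\alpha\,\cL(H))\cap\ga(A)'=1\otimes M'.
\end{equation}
This is one of three equivalent definitions given in \cite{E3}. We shall verify the other two as well (\ref{depth2}).

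Formula \eqref{defW} is better suited to the mirror notion. A left action consists of injective homomorphisms $\pi:N\to A$ and $\gc:A\to M\,{}_\beta{*}_\pi\,A$, such that $\gc(\pi(n))=\alpha(n)\otimes1$ and $(\id*\gc)\gc=(\Gamma*\id)\gc$. Let $\varsigma$ be the flip of fiber products. The opposite measured quantum groupoid $\gG^o$ has the Hopf-bimodule $(N^o,M,\beta,\alpha,\varsigma\Gamma)$ (\cite{E2}, 3.12). So, if $(\pi,\gc)$ is a left action of $\gG^o$, then $(\pi,\varsigma\gc)$ is an action of $\gG$.

\subsection{Crossed products and depth 2 inclusions (\cite{EV}, \cite{E1}, \cite{E2})}
\label{crossed}
Let $M_0\subset M_1$ be a depth 2 inclusion, with basic construction $M_2$. Suppose given a regular operator-valued weight $T_1:M_1\to M_0$, and a weight $\chi$ on $M_0'\cap M_1$ which is invariant under $\sigma^{T_1}$. Then $M_0'\cap M_2$ carries a measured quantum groupoid $\gG(M_0\subset M_1)$, with basis $(M_0'\cap M_1,\chi)$.

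Let $\widehat M$ be the algebra of the dual of $\gG$, and $\hat J$ its modular conjugation on $H$. Let $(b,\ga)$ be any action of $\gG$ on $A$, and represent $A$ on $H_\psi$, where $\psi$ is a weight on $A$. Put
\[M_0=\ga(A),\qquad M_1=A\rtimes_\ga\gG=\big(\ga(A)\cup(1\otimes\widehat M')\big)''.\]
The following results are in \cite{E2}.

\smallskip
(i) (3.8, 3.11, 3.12) We have $\hat JM'\hat J=M'$ and $M'\cap\widehat M'=\hat\alpha(N)$. Let $\widehat T^c:\widehat M'\to\beta(N)$ be the left-invariant operator-valued weight of $\widehat\gG^c$. The modular group of $\widehat\Phi^c=\nu^o\circ\beta^{-1}\circ\widehat T^c$ preserves the algebra $\hat\alpha(N)$ and the weight $\nu\circ\hat\alpha^{-1}$ on it.

\smallskip
(ii) (9.8, 13.9, 13.10) The inclusion $M_0\subset M_1$ has depth 2, and $M_2=A\,{}_b{*}_\alpha\,\cL(H)$. The dual action provides a regular operator-valued weight $T_1:M_1\to M_0$, and $T_1(1\otimes m)=1\otimes\widehat T^c(m)$ for positive $m\in\widehat M'$.

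\smallskip
(iii) (13.3, 13.4) The dual weight $\tilde\psi=\psi\circ\ga^{-1}\circ T_1$ has $H_\psi\otimes H$ as its GNS space, and $J_{\tilde\psi}(1\otimes m)J_{\tilde\psi}=1\otimes\hat Jm\hat J$ for $m\in M'$.

\smallskip
(iv) (3.12, 14.2, 14.7) The measured quantum groupoid $\gG^{oc}$, with algebra $M'$, basis $(N,\nu)$ and structure maps $\hat\alpha$, $\hat\beta$, is isomorphic to $\gG$. If an invariant weight $\chi$ exists, then $m\mapsto1\otimes m$ embeds $\gG^{oc}$ into $\gG(M_0\subset M_1)$: together with the map $n\mapsto1\otimes\hat\alpha(n)$ between the bases, it intertwines the structure maps, the coproducts, and the left- and right-invariant operator-valued weights.

\section{From an outer action to a depth 2 inclusion}
\label{red}
In this chapter, we deduce from \ref{crossed} the one implication of (\cite{E3}, 3.1 and 3.9) that we need.

\subsection{Proposition}
\label{depth2}
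{\it Let $(b,\ga)$ be an outer action of $\gG$ on $A$, and let $E:A\to b(N)$ be a normal faithful conditional expectation. With the notations of \ref{crossed}:
\newline
(i) $M_0'\cap M_1=1\otimes\hat\alpha(N)$;
\newline
(ii) the weight $\chi(1\otimes\hat\alpha(n))=\nu(n)$ is invariant under $\sigma^{T_1}$, and $\gG(M_0\subset M_1)\cong\gG^{oc}\cong\gG$.}

\begin{proof}
Outerness says that $M_0'\cap M_2=1\otimes M'$. Hence $M_1'\cap M_2=1\otimes(M'\cap\widehat M)$. Conjugating by $J_{\tilde\psi}$, we get $M_1\cap M_0'=1\otimes(M'\cap\widehat M')$, which is (i).

Take $\psi=\nu^o\circ b^{-1}\circ E$, and identify $\widehat M'$ with $1\otimes\widehat M'$. By \ref{crossed}(ii), the restriction of $\tilde\psi$ to $\widehat M'$ is $\widehat\Phi^c$. The group $\sigma^{T_1}$ is the restriction of $\sigma^{\tilde\psi}$ to $\hat\alpha(N)\subset\widehat M'$. Now, for any weight $\varphi$, a pair $(c,c')$ is in the graph of $\sigma^\varphi_{-i}$ if and only if $c\gN_\varphi^*\subset\gN_\varphi^*$, $\gN_\varphi c'\subset\gN_\varphi$ and $\varphi(cx)=\varphi(xc')$ for all $x\in\gM_\varphi$ (\cite{H}, 3.2). For $c,c'\in\widehat M'$, these conditions pass from $\tilde\psi$ to $\widehat\Phi^c$. Therefore $\sigma^{T_1}_{-i}\subset\sigma^{\widehat\Phi^c}_{-i}$, which implies that $\sigma^{T_1}$ is a restriction of $\sigma^{\widehat\Phi^c}$ (\cite{H}, 4.4). So $\chi$ is invariant, by \ref{crossed}(i).

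The embedding of \ref{crossed}(iv) is onto $M_0'\cap M_2$ by outerness, and it carries $(N,\nu)$ onto $(M_0'\cap M_1,\chi)$ by (i). It is thus an isomorphism.
\end{proof}

\section{A Fock space indexed by words}
\label{fock}
In this chapter, we define the algebra $A$ (\ref{defA}) and show that it has a large commutant (\ref{comm}). The coproduct is not used yet.

\subsection{Definition and notations}
\label{defA}
Let $G$ be the free group on two generators. It is infinite, and so are all its conjugacy classes other than $\{e\}$. Let $\Sigma$ be the monoid obtained by adjoining to $G$ a free letter $z$. Each $w\in\Sigma$ is, in a unique way, a word
\[w=g_0zg_1z\cdots zg_k\qquad(k\geq0,\ g_j\in G),\]
and we put $|w|=k$. Consider the $N$--$N$ bimodule
\[\cF=\bigoplus_{w\in\Sigma}\cF_w,\qquad\cF_w=K^{\otimes|w|},\]
where $K^{\otimes0}=L^2(N)$. Let $\pi$ and $\pi'$ be the left and right actions of $N$ on $\cF$. We call $\cF_e=L^2(N)$ the vacuum space. For $g\in G$ and $x\in\cS$, define bounded operators on $\cF$, summand by summand, by
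\begin{align*}
u_g&=1:\cF_w\to\cF_{gw},& l(x)&=L_{\Lambda(x)}\otimes1:\cF_w\to\cF_{zw},\\
u'_g&=1:\cF_w\to\cF_{wg^{-1}},& r(x)&=1\otimes R_{J\Lambda(x)}:\cF_w\to\cF_{wz}.
\end{align*}
Put $s(x)=l(x)+l(x)^*$ and $s'(x)=r(x)+r(x)^*$, and let
\[A=\{\pi(n),u_g,s(x)\}'',\qquad B=\{\pi'(n),u'_g,s'(x)\}'',\]
where $n$, $g$, $x$ run over $N$, $G$, $\cS$.

\subsection{Proposition}
\label{comm}
{\it The algebras $A$ and $B$ commute, and $B\cF_e$ is total in $\cF$. Moreover, there is a normal faithful conditional expectation from $A$ onto $\pi(N)$.}

\begin{proof}
Left and right multiplications commute in $\Sigma$. So, by functoriality of $\otimes$, each of $\pi(n)$, $u_g$, $l(x)$ commutes with each of $\pi'(n')$, $u'_{g'}$, $r(y)$. Taking adjoints, we see that only $[s(x),s'(y)]$ remains to be computed, and that
\[[s(x),s'(y)]=C-C^*,\qquad\text{where }C=l(x)^*r(y)-r(y)l(x)^*.\]
Let us look at $C$ on $\cF_w$. If $w=zw'$, both terms of $C$ are equal to $L_{\Lambda(x)}^*\otimes1\otimes R_{J\Lambda(y)}$, with values in $\cF_{w'z}$. If $w\notin z\Sigma$ and $w\neq e$, then $wz\notin z\Sigma$, and both terms vanish. So $C$ is the operator $L_{\Lambda(x)}^*R_{J\Lambda(y)}$ on $\cF_e$, extended by $0$.

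Let $n\in\gN_\nu$. The element $h=\alpha(n)^*x\alpha(n)$ is self-adjoint and belongs to $\gN_\Phi$. By \ref{mqg}(i),
\[(C\Lambda_\nu(n)|\Lambda_\nu(n))=(\alpha(n)J\Lambda(y)|\Lambda(x\alpha(n)))=(J\Lambda(y)|\Lambda(h)).\]
As $y$ and $h$ are self-adjoint, $J$ and $\Delta^{1/2}$ agree on $\Lambda(y)$ and on $\Lambda(h)$. Therefore
\[(J\Lambda(y)|\Lambda(h))=(\Lambda(y)|J\Lambda(h))=(\Lambda(h)|J\Lambda(y)),\]
and this number is real. Thus $C=C^*$, and $A$ commutes with $B$.

Suppose that the closed span of $B\cF_e$ contains every $\cF_w$ with $|w|\leq k$; thanks to the $u'_g$, this holds for $k=0$. For $|w|=k$, $\zeta\in\cF_w$ and $y\in\cS$, it then contains
\[\zeta\otimes J\Lambda(y)=s'(y)\zeta-r(y)^*\zeta.\]
These vectors are total in $\cF_{wz}$. Applying the $u'_g$, we reach all words of length $k+1$. By induction, $B\cF_e$ is total.

The compression of $a\in A$ to $\cF_e=L^2(N)$ commutes with the right action of $N$, so it is an element $n$ of $N$. Then $a\mapsto\pi(n)$ is a normal conditional expectation. If it vanishes on $a^*a$, then $a\cF_e=0$, so $aB\cF_e=0$, and $a=0$.
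\end{proof}

\subsection{Remark}
The operator $C$ is not zero in general, and this is why self-adjoint fields are needed, as in \cite{V}. In the arXiv version of (\cite{E3}, 5.1 and 5.2), the algebra is generated by the creation operators themselves. It then contains the projection onto the vacuum space, so that the vacuum expectation is not faithful. Some version of \ref{comm} is therefore required in that approach too.

\section{The outer action}
\label{act}
In this chapter, we let $\gG$ act on $A$ (\ref{action}), compute the relative commutant (\ref{outer}), and conclude (\ref{main}).

\subsection{Definition}
\label{defc}
Define unitary bimodule maps $V_k:K^{\otimes k}\otimes X\to X\otimes K^{\otimes k}$ by
\[V_0=1_X,\qquad V_{k+1}=(V\otimes1)(1_K\otimes V_k),\]
and let $U=\bigoplus_wV_{|w|}:\cF\otimes X\to X\otimes\cF$. The elements of $A$ are right module maps, so we may put
\[\gc(a)=U(a\otimes1_X)U^*\qquad(a\in A).\]
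This is a homomorphism, and it is injective because $\alpha$ is.

\subsection{Proposition}
\label{action}
{\it The couple $(\pi,\gc)$ is a left action of $\gG$ on $A$. For $n\in N$, $g\in G$, $x\in\cS$ and $\xi\in D(X)$, we have}
\begin{equation}\label{gens}
\gc(\pi(n))=\alpha(n)\otimes1,\qquad\gc(u_g)=1\otimes u_g,\qquad\gc(s(x))_\xi=s(\Gamma(x)_\xi).
\end{equation}

\begin{proof}
The first formula holds because $U$ is a left module map, and the second because $|gw|=|w|$. For the third, consider the right module map
\[C_x:X\to X\otimes K,\qquad C_x\eta=V(\Lambda(x)\otimes\eta).\]
If $|w|=k$, the operator $U(l(x)\otimes1)U^*$ sends $X\otimes\cF_w$ to $X\otimes\cF_{zw}$ by
\begin{equation}\label{creation}
(V\otimes1)(1_K\otimes V_k)(L_{\Lambda(x)}\otimes1)V_k^*=(V\otimes1)(L_{\Lambda(x)}\otimes1)=C_x\otimes1_{K^{\otimes k}}.
\end{equation}
Its slice by $\xi$ is $(\lambda_\xi^*C_xL_\xi)\otimes1=L_\zeta\otimes1$, where $\zeta=\lambda_\xi^*C_x\xi$. By \eqref{defW}, $\zeta=\Lambda(\Gamma(x)_\xi)$, so this slice is $l(\Gamma(x)_\xi)$. Adding the adjoint, we obtain \eqref{gens}.

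By \eqref{gens} and \ref{bimod}, the images of the generators of $A$ commute with $1\otimes A'$. For $m\in M'$, \eqref{leg} and an induction on $k$ give $(m\otimes1)U=U(1\otimes m)$, so $\gc(A)$ commutes with $M'\otimes1$. Hence $\gc(A)\subset M\,{}_\beta{*}_\pi\,A$.

It remains to compare $(\id*\gc)\gc$ and $(\Gamma*\id)\gc$ on the generators. Both send $\pi(n)$ to $\alpha(n)\otimes1\otimes1$, and $u_g$ to $1\otimes1\otimes u_g$. For $s(x)$, we take slices. Let $\xi,\eta\in D(X)$. As $M$ is in standard form, the functional $\omega_{\xi\otimes\eta}\circ\Gamma$ is equal to $\omega_\theta$ for some $\theta\in H$. We have $\|\beta(n)\theta\|=\|\lambda_\xi\beta(n)\eta\|$, so $\theta\in D(X)$. The partial isometry $I:m\theta\mapsto\Gamma(m)(\xi\otimes\eta)$ ($m\in M$) intertwines $\id$ and $\Gamma$, and satisfies $I\theta=\xi\otimes\eta$ and $I^*(\xi\otimes\eta)=\theta$. So \eqref{funct} gives
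\begin{equation}\label{slice2}
\big([(\Gamma*\id)(Z)]_\xi\big)_\eta=Z_\theta
\end{equation}
for $Z$ in $M*A$ or in $M*M$. With \eqref{slice1} and the coassociativity of $\Gamma$, this gives $\Gamma(\Gamma(x)_\xi)_\eta=\Gamma(x)_\theta$. Now take $Z=\gc(s(x))$. By \eqref{slice1} and \eqref{gens},
\[\big([(\id*\gc)(Z)]_\xi\big)_\eta=\gc\big(s(\Gamma(x)_\xi)\big)_\eta=s\big(\Gamma(\Gamma(x)_\xi)_\eta\big)=s(\Gamma(x)_\theta)=Z_\theta.\]
Since slices determine an operator, comparison with \eqref{slice2} finishes the proof.
\end{proof}

\subsection{Theorem}
\label{outer}
{\it We have $(\cL(H)\,{}_\beta{*}_\pi\,A)\cap\gc(A)'=M'\otimes1$.}

\begin{proof}
The inclusion $\supset$ follows from \ref{action}. Let $Z$ belong to the left-hand side. It commutes with $1\otimes B$ by \ref{comm}, and with $\gc(u_g)=1\otimes u_g$. So it commutes with the unitaries $1\otimes u_gu'_g$, which send $X\otimes\cF_w$ onto $X\otimes\cF_{gwg^{-1}}$.

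Every word $w\neq e$ has infinitely many conjugates $gwg^{-1}$. If $|w|=0$, this comes from the choice of $G$. If $w=g_0z\cdots zg_k$ with $k\geq1$, it is because $gwg^{-1}$ begins with $gg_0z$. If a vector is fixed by all the $1\otimes u_gu'_g$, the norms of its components are square summable and constant along each orbit. Hence the space of fixed vectors is exactly $X\otimes\cF_e=X$, and $Z$ preserves this space.

Let $m\in\cL(H)$ be the restriction of $Z$ to $X\otimes\cF_e$. As $Z$ commutes with $\gc(\pi(n))=\alpha(n)\otimes1$ and with $1\otimes\pi'(n)$, we have $m\in\alpha(N)'\cap\beta(N)'$. The operators $Z$ and $m\otimes1$ agree on $X\otimes\cF_e$, and both commute with $1\otimes B$. As $B\cF_e$ is total, $Z=m\otimes1$.

Finally, let $x\in\cS$. As $l(x)^*$ vanishes on $\cF_e$, formula \eqref{creation} shows that the restriction of $\gc(s(x))$ to $X\otimes\cF_e$ is $C_x$. Since $Z$ commutes with $\gc(s(x))$, we get
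\[(m\otimes1)V(\Lambda(x)\otimes\eta)=V(\Lambda(x)\otimes m\eta)\qquad(\eta\in X).\]
As $\Lambda(\cS)$ is total, $(m\otimes1)V=V(1\otimes m)$. By \eqref{leg}, $m\in M'$.
\end{proof}

\subsection{Theorem}
\label{main}
{\it For every measured quantum groupoid $\gG$:
\newline
(i) $\gG$ has an outer action on a von Neumann algebra;
\newline
(ii) $\gG$ is isomorphic to $\gG(M_0\subset M_1)$, for some depth 2 inclusion $M_0\subset M_1$, some regular operator-valued weight $T_1$ from $M_1$ to $M_0$, and some normal semi-finite faithful weight $\chi$ on $M_0'\cap M_1$ which is invariant under $\sigma^{T_1}$.}

\begin{proof}
Apply \ref{action} to $\gG^o$. By \ref{actions}, the couple $(b,\ga)=(\pi,\varsigma\gc)$ is an action of $\gG$ on $A$. The GNS spaces of $\gG$ and $\gG^o$ are both the standard space of $M$, and the flip turns \ref{outer} into \eqref{defout}. This proves (i). By \ref{comm}, there is a normal faithful conditional expectation from $A$ onto $b(N)$. So \ref{depth2} gives (ii), for the inclusion $\ga(A)\subset A\rtimes_\ga\gG$.
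\end{proof}

\subsection{Remark}
Chapters \ref{fock} and \ref{act} use no countability hypothesis. As $\Sigma$ is countable, $A$ and $A\rtimes_\ga\gG$ have separable preduals whenever $M$ has.

\end{document}
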